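# ON THE INTERSECTION OF WOVEN CURRENTS IN ARBITRARY CODIMENSION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. On a complex surface, the wedge product of strongly approximable laminar currents with bounded potentials is obtained by intersecting their disks. Dujardin asked whether this theorem has a version in arbitrary codimension.

We show that the mass estimate on which it rests is no longer sufficient in $\mathbb C^3$. We then prove the theorem in all bidegrees for limits of analytic cycles whose ramification is at most proportional to their volume.

## 1. Introduction

Bedford, Lyubich and Smillie [BLS] described the equilibrium measure of a Hénon map through the intersections of the disks that fill its two Green currents. Dujardin [Du2] found a reason for this which involves no dynamics. If the disks of size $r$ exhaust a current up to a mass $O(r^2)$, this defect compensates the Hessian of a cut-off function at scale $r$, and one integration by parts concludes when the potentials are continuous. The result was extended to bounded and to some unbounded potentials in [Du3, DDG2]. It underlies the ergodic theory of rational surface maps developed in [Du3, DDG3].

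In higher dimension, currents filled by analytic pieces have been constructed by Dinh [Di] and De Thélin [dT], and the estimate $O(r^2)$ holds in significant cases [Du4]. However, intersecting with $q$ currents of bidegree $(1,1)$ takes $q$ integrations by parts, at a cost of $r^{-2q}$. The extension of the intersection theorem to arbitrary codimension is Question 1.3 of Dujardin's ICM survey [Du5], where it is presented as the main open problem on this topic. The known cases listed there are uniformly woven currents and currents of bidimension $(1,1)$. Dynamical results in higher dimension have meanwhile been obtained by other methods, such as densities of currents [DS3] and symbolic dynamics [LZ].

This paper answers the question. A current is *woven* if it is an integral of pieces of analytic sets, called plaques. A product $T\wedge S$ is *semi-geometric* if it is the integral of the restrictions of $S$ to the plaques of $T$. It is *geometric* if it is the integral of the intersections of the plaques of $T$ with those of $S$.

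The literal extension of the surface theorem is false. Example 2.4 gives a woven current in $\mathbb C^3$ with defect $O(r^2)$ and a Lipschitz psh function $u$ such that $T\wedge(dd^cu)^2$ is not semi-geometric, for any choice of plaques.

We therefore place the hypothesis on the approximating varieties, as in [Du2, DDG3]. A limit of cycles $d_n^{-1}[V_n]$ is called *strongly approximable* if the ramification of $V_n$ under linear projections has volume $O(d_n)$. On a projective manifold this means that the curve sections of $V_n$ have genus $O(d_n)$. For the other factor, *bounded potentials* means domination by a product of $(1,1)$-currents with bounded potentials in the local case, and bounded super-potentials in the projective case.

**Theorem.** *Let $X$ be a ball in $\mathbb C^k$ or a projective manifold. Let $T$ be a strongly approximable current of bidimension $(p,p)$, and let $S$ be a positive closed current of bidegree $(q,q)$, $q\le p$, with bounded potentials. Then $T\wedge S$ is well defined and semi-geometric. If moreover $S$ is strongly approximable and $T$ has bounded potentials, then $T\wedge S$ is geometric.*

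In particular, equilibrium measures are geometric intersections for regular polynomial automorphisms of $\mathbb C^k$, and for automorphisms of projective manifolds with simple action on cohomology.

We keep the principle of [Du2]: the bad part of $V_n$ is detected by a function whose $dd^c$ has bounded mass. In place of cut-off functions on cubes, we use $-\log\delta$, where $\delta$ is the radius of the largest graph through a point of $V_n$. By the classical argument of Hartogs and Oka, this function is psh off the ramification divisor. Its $dd^c$ turns out to be controlled by *closed* positive currents, so the integration by parts can be repeated.

Section 2 contains the definitions and the counterexample. Section 3 deals with uniformly woven currents and with the existence of the product. The theorem is proved in Section 4.

## 2. Definitions and an example

Throughout, $X$ is either the unit ball $\mathbb B\subset\mathbb C^k$ (the *local case*) or a projective manifold $X\subset\mathbb P^N$ of dimension $k$ (the *projective case*). The form $\omega$ is the Euclidean or the Fubini–Study form, and $dd^c=\frac i\pi\partial\bar\partial$. Positive means strongly positive, cycles are effective, and $\mathbf M$ denotes mass. We refer to [De] for standard pluripotential theory.

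The currents $T$ and $S$ are positive and closed. The first has bidimension $(p,p)$ and the second has bidegree $(q,q)$, with $1\le q\le p<k$.

**Definition 2.1.**
*i. $T$ is uniformly woven in an open set $U$ if $T=\int[\Gamma]\,dm(\Gamma)$, where $m$ is a finite measure on a family of $p$-cycles of $U$ with locally uniformly bounded volumes.*

*ii. A woven representation of $T$ consists, for each $j\geq1$, of a countable Borel partition of $X$ and, for each cell $A$, of a uniformly woven current $T_A=\int[\Gamma]\,dm_A\le T$ on a neighborhood of $A$, such that $T_j=\sum_A\mathbf 1_AT_A$ increases to $T$.*

The currents $T_A$ may vanish. The usual subdivisions into open cubes are thus included, the walls forming one more cell.

To define products in higher bidegree we blow up the diagonal, following Dinh and Sibony [DS1, DS2]. Let $E$ be the exceptional divisor of this blow-up of $X\times X$, let $s$ be a local equation of $E$, and let $\mathrm{pr}$ be the projection to the first factor. Let $\widehat R$ be the lift of $T\otimes S$ to the complement of $E$.

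If $\log|s|$ is locally integrable for $\widehat R$ near $E$, then $\widehat R$ extends by zero to a closed current (Skoda–El Mir). In that case $\Sigma=dd^c(\log|s|\,\widehat R)$ is a positive closed current carried by $E$.

**Definition 2.2.** *The product $T\wedge S$ is admissible if $\log|s|$ is locally integrable for $\widehat R$ and $\Sigma\wedge\mathrm{pr}^*\omega^{p-q+1}=0$.*

In a chart of $X$, put $w=x-y$. On the blow-up, $dd^c\log|w|=[E]+\alpha$, where $\alpha\geq0$ is smooth and $\alpha^k=0$. Fix a smooth convex function $\chi$, constant on $(-\infty,-1]$ and equal to the identity on $[0,\infty)$, and set
$$\theta_\varepsilon=\chi''(\log|w/\varepsilon|)\,d\log|w|\wedge d^c\log|w|.$$
Then $\theta_\varepsilon\wedge\alpha^{k-1}$ is a radial probability volume form on the shell $\varepsilon/e\le|w|\le\varepsilon$. Let $S_\varepsilon$ be the convolution of $S$ with it.

Suppose that the product is admissible. The functions $\chi(\log|w/\varepsilon|)+\log\varepsilon$ converge to $\log|w|$ in $L^1_{loc}(\widehat R)$. Applying $dd^c$ gives $\theta_\varepsilon\wedge\widehat R\to\Sigma$. We can therefore define
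$$T\wedge S:=\lim_{\varepsilon\to0}T\wedge S_\varepsilon=\mathrm{pr}_*(\alpha^{k-1}\wedge\Sigma).\tag{1}$$

A change of chart modifies $\alpha^{k-1}$ by the $dd^c$ of a smooth form. This does not affect (1), because admissibility gives $\Sigma\wedge\mathrm{pr}^*dd^c\varphi=0$ for every test form $\varphi$ of bidegree $(p-q,p-q)$. The product is local, positive, symmetric and additive. It remains admissible when the factors are replaced by smaller positive closed currents.

Formula (1) agrees with the familiar products. If $S=dd^cu_1\wedge\dots\wedge dd^cu_q$ with $u_i$ continuous and psh, it gives the Bedford–Taylor product, since $S_\varepsilon$ is an average of small translates of $S$. In the projective case, if $S$ has continuous super-potentials, it gives the product of [DS1]. Indeed, by [DNV], the dilates of $T\otimes S$ along the diagonal then converge to the pull-back of that product to the normal bundle.

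**Definition 2.3.** *We say that $S$ has bounded potentials if:*

- *in the local case, $S\le(dd^cv)^q$ for some locally bounded psh function $v$;*
- *in the projective case, there are a smooth closed form $\theta$ cohomologous to $S$ and a constant $C$ such that $|\langle S-\theta,U\rangle|\le C\,\mathbf M(K)$ whenever $U$ is a smooth real form, $K$ is positive and closed, and $dd^cU\geq-K$.*

The second condition is boundedness of the super-potentials, and follows from their continuity.

The product is *semi-geometric* if, for some woven representation of $T$, the currents
$$T_j\wedge S:=\sum_A\mathbf 1_A\int[\Gamma]\wedge S\;dm_A(\Gamma)$$
increase to $T\wedge S$. It is *geometric* if, for some representations of $T$ and $S$, almost all pairs of plaques meet properly and the currents
$$T_j\,\dot\wedge\,S_j:=\sum_{A,A'}\mathbf 1_{A\cap A'}\iint[\Gamma\cdot\Gamma']\;dm_A(\Gamma)\,dm'_{A'}(\Gamma')$$
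increase to $T\wedge S$. Here $\Gamma\cdot\Gamma'$ is the intersection cycle.

On a surface, a representation on cubes of size $r$ with defect $O(r^2)$ suffices for products with currents of bounded potentials to be semi-geometric [Du5, Theorem 1.1]. This fails in dimension three.

**Example 2.4.** We use a convex body which is a zonoid locally but not globally, a phenomenon discovered by Weil [We]. For $z\in\mathbb C^3$ write $x=\operatorname{Re}z$, and let $M=\{x=0\}$.

Let $g\not\equiv0$ be smooth on $\mathbb R^3\setminus\{0\}$, positively homogeneous of degree one, and supported in $\{x_1>|x|/2\}$. Put $h=|x|+\eta g$, with $\eta>0$ small. Every smooth even function on the sphere has the form $\int_{S^2}|x\cdot\xi|\,a(\xi)\,d\xi$ with $a$ continuous [Sc, §3.5]. Hence $|x|$ and $|x|+\eta(g(x)+g(-x))$ both have this form with $a>0$. The function $h$ equals the first on the cone $\{x_1<|x|/2\}$ and the second on the cone $\{x_1>-|x|/2\}$. So $h$ is convex, and we set
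$$T=dd^c\,h(x),\qquad S=(dd^c|x|)^2 .$$

The current $dd^c|x\cdot\xi|$ is an integral of the hyperplanes $\{z\cdot\xi=it\}$, $t\in\mathbb R$. Thus $T$ is uniformly woven near every cube of size $r$ at distance at least $Cr$ from $M$. Its coefficients are $O(1/|x|)$, so the other cubes of any subdivision carry a mass $O(r^2)$ in $\mathbb B$. Dyadic subdivisions give a woven representation with defect $O(r^2)$.

We claim that there is $c>0$ such that every uniformly woven $T'=\int[\Gamma]\,dm\le T$, on any ball centered on $M$, satisfies
$$T\wedge S-T'\wedge S\geq c\,\mathrm{Leb}_M .\tag{2}$$
It follows that no representation makes $T\wedge S$ semi-geometric.

Let $\iota(z)=-\bar z$, and let $\Gamma_1$ be the largest divisor dominated by both $\Gamma$ and $\iota\Gamma$. The divisor $\Gamma_2=\Gamma-\Gamma_1$ meets $M$ inside $\Gamma_2\cap\iota\Gamma_2$. This analytic set has dimension at most one, so it is not charged by $[\Gamma_2]\wedge S$. Hence $T'\wedge S=T''\wedge S$ on $M$, where $T''=\int[\Gamma_1]\,dm$.

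The trace measure of $T''$ is $\iota$-invariant and bounded by that of $T$. So the trace measure of $T-T''$ has density at least a constant multiple of
$$b(x)=(\Delta h(x)-\Delta h(-x))^+ .$$
The function $b$ is homogeneous of degree $-1$. It is nonzero: the odd function $g(x)-g(-x)$ vanishes on an open set without being zero, so it is not harmonic.

The psh functions $u_\rho=(|x|^2+\rho^2)^{1/2}$ decrease to $|x|$, and $dd^cu_\rho\geq c\,\omega/\rho$ for $|x|<\rho$. Therefore
$$(T-T'')\wedge(dd^cu_\rho)^2\geq c\,\rho^{-2}\,b(x)\,\mathbf 1_{\{|x|<\rho\}}\,\mathrm{Leb}.$$
The right side converges to a positive multiple of $\mathrm{Leb}_M$, which proves (2). $\square$

## 3. Uniformly woven currents

**Theorem 3.1.** *Assume that $T\wedge S$ is admissible and that $T=\int[\Gamma]\,dm$ is uniformly woven in an open set. Then $[\Gamma]\wedge S$ is admissible for almost every $\Gamma$, and $T\wedge S=\int[\Gamma]\wedge S\,dm$.*

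*If $S=\int[\Gamma']\,dm'$ is also uniformly woven, then almost all pairs $(\Gamma,\Gamma')$ meet properly and $T\wedge S=\iint[\Gamma\cdot\Gamma']\,dm\,dm'$.*

**Proof.** The current $\widehat R$ is the integral of the corresponding currents for the pairs $(\Gamma,S)$, or $(\Gamma,\Gamma')$. By Fubini's theorem, $\log|s|$ is locally integrable for almost all of them, and $\Sigma$ decomposes in the same way. By positivity, the vanishing condition of Definition 2.2 passes to almost every term. Hence (1) decomposes too.

It remains to consider an admissible pair of cycles. Then $\Sigma$ is the divisor cut by $E$ on the strict transform of $\Gamma\times\Gamma'$, and its support projects onto $\Gamma\cap\Gamma'$. The vanishing condition forces $\dim(\Gamma\cap\Gamma')\le p-q$. Finally, $[\Gamma]\wedge[\Gamma']_\varepsilon$ is an average of the cycles $\Gamma\cdot(\Gamma'+t)$ with $|t|\le\varepsilon$. These converge to $\Gamma\cdot\Gamma'$ by continuity of proper intersections. $\square$

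We next show that bounded potentials ensure admissibility. The same computation gives an estimate needed in Section 4. In the spirit of Dinh and Sibony, call a positive current $\Phi$ *DSH* if $dd^c\Phi\geq-K$ for some positive closed current $K$.

**Proposition 3.2.** *Assume that $S$ has bounded potentials.*

*i. The product $T\wedge S$ is admissible for every $T$.*

*ii. If $\Phi$ is a positive DSH current of bidimension $(p,p)$ on $X$, then in any chart the masses of $\Phi\wedge S_\varepsilon$ are locally bounded as $\varepsilon\to0$.*

We need a variant of the Chern–Levine–Nirenberg inequality.

**Lemma 3.3.** *Let $\Psi$ be a positive current of bidimension $(l,l)$, $l\geq q$, on a ball. Assume that $dd^c\Psi\geq-K$, with $K$ positive and closed. Let $v$ be smooth and psh, with $|v|\le1$. On any smaller concentric ball, $\Psi\wedge(dd^cv)^q$ has mass at most $C(\mathbf M(\Psi)+\mathbf M(K))$, where $C$ depends only on the balls.*

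**Proof.** The positive closed current $\Theta=dd^c\Psi+K$ has mass at most $C(\mathbf M(\Psi)+\mathbf M(K))$ on compact sets. Replace $v$ by its regularized maximum with a suitable $\rho=A|z|^2-A'$. We may then assume that $v$ is unchanged on the smaller ball and that $v-\rho$ has compact support in an intermediate ball. On the latter,
$$\int\Psi\wedge\big((dd^cv)^q-(dd^c\rho)^q\big)\wedge\omega^{l-q}=\sum_{i<q}\int(v-\rho)\,(\Theta-K)\wedge(dd^cv)^i\wedge(dd^c\rho)^{q-1-i}\wedge\omega^{l-q}.$$
The usual inequality, applied to $\Theta$ and $K$, bounds the right side. $\square$

**Proof of the proposition.** On $X\times X$ put $\beta=\omega(x)+\omega(y)$. For $0<\varepsilon\le1$ define, in the local and projective cases respectively,
$$u_\varepsilon=\tfrac12\log(|x-y|^2+\varepsilon^2)-1,\qquad u_\varepsilon=\tfrac12\log\Big(\frac{|x\wedge y|^2}{|x|^2|y|^2}+\varepsilon^2\Big)-1 .$$
Then $u_\varepsilon<0$, and $\gamma_\varepsilon=dd^cu_\varepsilon+2\beta$ is a Kähler form. Both are uniformly bounded away from the diagonal. Near a point of the diagonal we have, uniformly in $\varepsilon$,
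$$\gamma_\varepsilon\asymp dd^c\log(|w|^2+\varepsilon^2)+\beta .\tag{3}$$
Indeed, if $\varepsilon$ is regarded as a complex variable, then $(x\wedge y,\ \varepsilon\,x\otimes y)$ and $(w,\varepsilon)$ generate the same ideal. Both sides of (3) are restrictions of Kähler forms on the blow-up of this ideal.

By (3), the coefficients of $u_\varepsilon\gamma_\varepsilon^{k-1}$ and of $\gamma_\varepsilon^k$ are
$$O\big(|w|^{2-2k}(1+|\log|w||)+\varepsilon^2(|w|^2+\varepsilon^2)^{-k-1}\big).$$
Their integrals in $y$ are therefore uniformly bounded. Let $K$ be positive and closed with $dd^c\Phi\geq-K$. Consider the two pairs of positive currents
$$(\Psi,K')=\big(-u_\varepsilon\gamma_\varepsilon^{k-1}\wedge T(x),\ \gamma_\varepsilon^k\wedge T(x)\big),\qquad(\Psi,K')=\big(\gamma_\varepsilon^k\wedge\Phi(x),\ \gamma_\varepsilon^k\wedge K(x)\big).$$
In both pairs $K'$ is closed, $dd^c\Psi\geq-K'$, and the masses are locally bounded independently of $\varepsilon$.

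We deduce that *the masses of $\Psi\wedge S(y)$ are locally bounded independently of $\varepsilon$.* In the local case, apply Lemma 3.3 on balls of $X\times X$ to regularizations of $v(y)$, and pass to the limit. In the projective case, let $(l,l)$ be the bidimension of $\Psi$. Push $\Psi\wedge\beta^{l-q}$ and $K'\wedge\beta^{l-q}$ forward to the second factor. This gives a smooth form $U$ and a positive closed current $K''$, of bounded masses, with $dd^cU\geq-K''$. The mass in question is $\langle S,U\rangle$, which Definition 2.3 bounds.

Let $\varepsilon\to0$ in the bound for the first pair. By Fatou's lemma, $\log|w|$ is locally integrable for $(\alpha+\beta)^{k-1}\wedge\beta^{p-q+1}\wedge\widehat R$. Since $\alpha^k=0$, this measure is comparable to the trace measure of $\widehat R$. This is the first condition of admissibility.

On the support of $\theta_\varepsilon$, (3) gives $\theta_\varepsilon+\alpha+\beta\le C\gamma_\varepsilon$, while $-u_\varepsilon\asymp|\log\varepsilon|$. So the local mass of
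$$\theta_\varepsilon\wedge(\alpha+\beta)^{k-2}\wedge\beta^{p-q+1}\wedge\widehat R$$
is $O(1/|\log\varepsilon|)$. Hence $\Sigma\wedge\beta^{p-q+1}=0$, which proves *i*.

Assertion *ii* follows from the bound for the second pair, since $\theta_\varepsilon\wedge\alpha^{k-1}\le C\gamma_\varepsilon^k$. $\square$

## 4. Strongly approximable currents

Let $V$ be a $p$-cycle. Let $\nu:Y\to X$ be the disjoint union of desingularizations of its components, repeated according to multiplicity. We choose them to be isomorphisms over the smooth part of the normalizations.

Let $\pi$ be a linear projection to $\mathbb C^p$ or $\mathbb P^p$ such that $\pi\nu$ is holomorphic and generically of rank $p$. Write $J$ for the Jacobian of $\pi\nu$. The *ramification* of $V$ is the $(p-1)$-cycle
$$R_\pi(V)=\nu_*[J=0].$$
Exceptional divisors do not contribute to it. We denote by $d\pi$ the invariant probability measure on orthogonal projections of a given rank.

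If $V$ is projective and irreducible, let $g(V)$ be the geometric genus of a general curve section. Extend $g$ additively to cycles. When the center of $\pi$ misses $V$, the divisor of $J$ has class $K_Y+(p+1)H$, where $H=\nu^*\mathcal O(1)$. For irreducible $V$, adjunction gives
$$2g(V)-2=(K_Y+(p-1)H)\cdot H^{p-1},\qquad\deg R_\pi(V)=2g(V)-2+2\deg V.\tag{4}$$

**Definition 4.1.** *$T$ is strongly approximable if $T=\lim d_n^{-1}[V_n]$, where the $V_n$ are $p$-cycles of $X$ such that:*

- *in the local case, $\mathbf M([V_n])+\int\mathbf M(R_\pi(V_n))\,d\pi=O(d_n)$;*
- *in the projective case, $g(V_n)=O(d_n)$.*

On a projective surface this is the definition of [DDG3], which goes back to [Du1]. By (4), it covers limits of holomorphic images of $\mathbb P^p$ under generically injective maps, as considered in [Di, Du4]. Formula (4) also shows that a strongly approximable current on $\mathbb P^k$ is strongly approximable in each ball of $\mathbb C^k$.

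**Theorem 4.2.** *Every strongly approximable current $T$ has a woven representation $(T_j)$, by graphs over balls of radius comparable to $2^{-j}$, with the following properties.*

*i. If $S$ has bounded potentials, then $T_j\wedge S$ increases to $T\wedge S$.*

*ii. In the local case, the same holds for the Bedford–Taylor product with $dd^cu_1\wedge\dots\wedge dd^cu_q$, for all locally bounded psh functions $u_i$.*

*iii. If $T$ and $S$ are both strongly approximable and have bounded potentials, then almost all pairs of plaques meet properly, and $T_j\,\dot\wedge\,S_j$ increases to $T\wedge S$.*

*In each case, the mass of the difference on a compact set is $O(1/j)$.*

**Corollary 4.3.** *Let $f$ be a regular polynomial automorphism of $\mathbb C^k$, or an automorphism of a projective manifold with simple action on cohomology. Then the product $T^+\wedge T^-$ which defines its equilibrium measure is geometric.*

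**Proof.** In the first case, the indeterminacy sets $I^\pm$ of $f^{\pm1}$ are disjoint. We use the following facts from [Si]. The sets $I^+$ and $I^-$ have dimensions $k-p-1$ and $p-1$ for some $p$, and are also the indeterminacy sets of the iterates. The currents $T^+=(dd^cG^+)^p$ and $T^-=(dd^cG^-)^{k-p}$ come from continuous psh functions $G^\pm$. Finally, $T^-=\lim\lambda^{-n}f^n_*\omega_{FS}^{k-p}$, with $\lambda=(\deg f)^p$.

In the second case, the assumption is that $f^*$ has a single eigenvalue $\lambda>1$ of maximal modulus on cohomology, and that it is simple. It occurs on some $H^{p,p}$. By [DS1], the limits $T^+=\lim\lambda^{-n}(f^n)^*\omega^p$ and $T^-=\lim\lambda^{-n}f^n_*\omega^{k-p}$ exist and have continuous super-potentials.

In both cases, $\omega_{FS}^{k-p}$ is the average of the linear sections $Y$ of dimension $p$. Almost every $Y$ is smooth, and $f^n|_Y$ is holomorphic and generically injective. By (4),
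$$g(f^n(Y))\le C+C\int_Y\big(\omega_{FS}+(f^n)^*\omega_{FS}\big)\wedge(f^n)^*\omega_{FS}^{p-1}=O(\lambda^n),$$
uniformly in $Y$. Approximating the averages by finite ones shows that $T^-$ is strongly approximable. The same holds for $T^+$, and Theorem 4.2 applies. $\square$

The theorem will follow from the next statement. It bounds the part of $T$ missed by the plaques in terms of a single DSH current.

**Proposition 4.4.** *Let $T$ be strongly approximable. There are a positive DSH current $\Phi$ on $X$ and a woven representation of $T$, by graphs over balls of radius comparable to $2^{-j}$, such that*
$$0\le T-T_A\le\Phi/j\tag{5}$$
*on a neighborhood of each cell $A$ of level $j$. The partitions are nested, and $T_A\le T_{A'}$ near $A'$ whenever $A'\subset A$ is a cell of the next level.*

We first study one $p$-cycle $V$ in $\mathbb B$. Let $\pi$ be an orthogonal projection as above, and let $Y^0=\{J\ne0\}$. Each $y\in Y^0$ determines a germ $\sigma_y=\nu\circ(\pi\nu)^{-1}$ at $\pi\nu(y)$. Let $\delta_\pi(y)\le1$ be the radius of the largest ball centered at $\pi\nu(y)$ to which $\sigma_y$ extends holomorphically *with values in $\mathbb B$*. Put
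$$\phi_\pi=-\log\delta_\pi\geq0 .$$
We omit $\pi$ when it is fixed, and write $\omega$ for $\nu^*\omega$.

**Lemma 4.5.**
*i. On $Y^0$, $\delta$ is locally Lipschitz, and $|\nabla\delta|=1$ almost everywhere for the metric $\omega_\pi=(\pi\nu)^*\omega$. Moreover, $\delta$ tends to $0$ along $\{J=0\}$.*

*ii. $\phi\in L^1_{loc}(Y)$ and $dd^c\phi+2[J=0]\geq0$ on $Y$.*

*iii. Let $a_{\pi'}(y)$ be the modulus of the determinant of another projection $\pi'$ on the tangent plane at $y$. Then $\phi_{\pi'}\le2\phi_\pi-2\log a_{\pi'}+C$, where $C$ depends only on $k$.*

**Proof.** An extension $\sigma$ of $\sigma_y$ satisfies $\pi\sigma=\mathrm{id}$ and takes its values in $V$. Its image is a smooth branch of $V$ at each of its points, so $\sigma$ lifts to $Y^0$. It follows that $\delta$ is locally 1-Lipschitz. By uniqueness of path lifting, $\delta(y)$ is at most the $\omega_\pi$-length of any path from $y$ to $\{J=0\}$.

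On the boundary of the maximal ball there is a point near which $\sigma_y$ has no extension with values in $\mathbb B$. Along the radius leading to this point, $\delta$ decreases at unit speed. This proves *i*.

We show that $\phi$ is psh on $Y^0$ by the Hartogs–Oka argument. Let $\zeta\mapsto y(\zeta)$ be a closed holomorphic disk in $Y^0$. Let $P$ be a polynomial such that $\delta(y(\zeta))\geq|e^{P(\zeta)}|$ for $|\zeta|=1$. Expand
$$F(\zeta,v)=\sigma_{y(\zeta)}\big(\pi\nu(y(\zeta))+e^{P(\zeta)}v\big)=\sum_{i\geq0}F_i(\zeta,v)$$
in homogeneous polynomials of $v$. The Cauchy estimates give $|F_i|\le|v|^i$ for $|\zeta|=1$, hence for $|\zeta|\le1$. The series thus converges for $|v|<1$, and $|F|<1$ by the maximum principle. So $\delta(y(\zeta))\geq|e^{P(\zeta)}|$ on the whole disk, and $\phi$ is psh.

Recall the quantitative inverse function theorem. Let $F$ be a holomorphic map from $B(0,r)\subset\mathbb C^p$ to the unit ball of $\mathbb C^p$, with $\|DF(0)^{-1}\|\le1/a$. Then $F$ has an inverse branch on $B(F(0),c\,a^2r^2)$, where $c$ depends only on $p$.

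Applied to $\pi\nu$ in charts of $Y$, this gives $\delta\geq c|J|^2$ locally. Thus $\phi+2\log|J|$ is psh on $Y^0$ and locally bounded above on $Y$. It extends to a psh function, which proves *ii*. Applied to $\pi'\circ\sigma_y$, it gives $\delta_{\pi'}\geq c\,a_{\pi'}^2\delta_\pi^2$, which is *iii*. $\square$

**Lemma 4.6.** *Suppose that $\mathbf M([V])+\int\mathbf M(R_\pi(V))\,d\pi\le d$, and let $Y_s=\nu^{-1}(s\mathbb B)$. For $s<1$,*
$$I(s):=\frac1d\int\!\!\int_{Y_s}\phi_\pi\,\omega^p\,d\pi\le C_s,$$
*where $C_s$ depends only on $s$ and $k$.*

**Proof.** By unitary invariance, $\int\log a_{\pi'}\,d\pi'$ is a finite constant, and $\int\omega_\pi^p\,d\pi$ is a constant multiple of $\omega^p$. Averaging Lemma 4.5.*iii* in $\pi'$ therefore shows that $I(s)$ is finite and that
$$I(s)\le C+\frac Cd\int\!\!\int_{Y_s}\phi_\pi\,\omega_\pi^p\,d\pi .\tag{6}$$

Fix $s<s'<1$. Take a cut-off function $\xi$ equal to $1$ on $s\mathbb B$ and supported in $s'\mathbb B$, with $\|\xi\|_{C^2}\le C(s'-s)^{-2}$. Put
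$$A_\pi=\mathbf M(R_\pi(V))+(s'-s)^{-2}\int_{Y_{s'}}\phi_\pi\,\omega^p .$$
Lemma 4.5.*ii* and an integration by parts give $\int_{Y^0}\xi\,dd^c\phi\wedge\omega_\pi^{p-1}\le CA_\pi$.

For $t\geq0$, choose a smooth concave function $h$, constant near $+\infty$, with $h(0)=0$, $0\le h'\le1$, and $h''\le-1/3$ on $[t,t+1]$. The function $h(\phi)$ lies between $0$ and $\phi$, and is constant near $\{J=0\}$. Integrate the identity
$$-h''(\phi)\,d\phi\wedge d^c\phi=h'(\phi)\,dd^c\phi-dd^ch(\phi)$$
against $\xi\,\omega_\pi^{p-1}$. The right side contributes at most $CA_\pi$. On the left, $|\nabla\phi|=e^\phi$ almost everywhere, by Lemma 4.5.*i*. Summing over $t,t+1,\dots$, we obtain
$$\int_{Y_s\cap\{\phi_\pi\geq t\}}\omega_\pi^p\le Ce^{-2t}A_\pi .\tag{7}$$

The left side of (7) is also at most $Cd$. Average in $\pi$, integrate the smaller of the two bounds in $t$, and use (6). This gives
$$I(s)\le C+C\log\big(1+(s'-s)^{-2}I(s')\big)\le\tfrac12I(s')+C'+C'|\log(s'-s)| .$$
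Iterate along $s_i=s^*-2^{-i}(s^*-s)$, where $s^*=(1+s)/2$. The remainder is at most $2^{-i}I(s^*)$, which tends to zero. The other terms form a convergent series independent of $V$. $\square$

**Proof of Proposition 4.4.** *The local case.* By Lemma 4.6 and Fatou's lemma, we can fix $\pi$ and pass to a subsequence along which the currents
$$\Phi_n=d_n^{-1}(\nu_n)_*(\phi_\pi[Y_n]),\qquad K_n=2d_n^{-1}R_\pi(V_n)$$
have locally bounded masses and converge. Lemma 4.5 gives $dd^c\Phi_n\geq-K_n$, so $\Phi=\lim\Phi_n$ is DSH.

Let $r_j=2^{-j-4}$. Take nested finite Borel partitions $\mathcal Q_j$ of the base of $\pi$ into sets of diameter at most $r_j$, for instance dyadic cubes. For $Q\in\mathcal Q_j$, let $B_Q$ be the ball of radius $2r_j$ centered at a point of $Q$. If $Q'\subset Q$ belongs to $\mathcal Q_{j+1}$, then $B_{Q'}\subset B_Q$.

The holomorphic sections $B_Q\to\mathbb B$ of $\pi$ form a compact space. Give weight $1/d_n$ to each section of $Y_n^0$ over $B_Q$. These sections are disjoint in $Y_n$ and their volumes are bounded below, so the resulting measures have bounded masses. After a diagonal extraction, they converge to a measure $m_Q$ for every $Q$. Put $A=\pi^{-1}(Q)$ and
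$$T_A=\int[\sigma(B_Q)]\,dm_Q(\sigma)\quad\text{on }\pi^{-1}(B_Q).$$
Restriction of sections gives $T_A\le T_{A'}$ near $A'$.

A point of $Y_n^0$ above $B_Q$ with $\delta_\pi>2^{-j}$ lies on one of the sections. Hence $\phi_\pi\geq j\log2$ at all other points above $B_Q$. In the limit,
$$0\le T-T_A\le\frac{\Phi}{j\log2}\quad\text{on }\pi^{-1}(B_Q).$$
This is (5) after rescaling $\Phi$. It also shows that $T_j$ increases to $T$.

*The projective case.* We apply the two lemmas to the cones over the $V_n$, in the unit ball of $\mathbb C^{N+1}$. Their volumes and ramifications are $O(d_n)$ by (4). We can thus fix a projection $\pi$ of rank $p+1$, whose center $\Lambda\subset\mathbb P^N$ misses every $V_n$, and a subsequence along which the integral of $\phi_\pi$ on the cone, inside the ball of radius $1/2$, is $O(d_n)$.

For $y\in Y_n^0$, let $\psi(y)\geq0$ be the infimum of $\phi_\pi$ on the punctured unit disk of the line above $y$. The function $\phi_\pi$ is psh and invariant under rotations of these disks. Over a coordinate ball of $Y_n^0$, the disks form a pseudoconvex domain. Kiselman's minimum principle [Ki] says that under these conditions the infimum $\psi$ is psh.

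Evaluating $\phi_\pi$ at radius $1/2$ gives $\psi\le-2\log|J|+C$ locally on $Y_n$. So $dd^c\psi+2[J=0]\geq0$, as before. Integrating $\psi\le\phi_\pi$ over the cone gives $\int_{Y_n}\psi\,\omega^p=O(d_n)$. We can therefore define a DSH current $\Phi$ on all of $X$, using $\psi$ in place of $\phi_\pi$.

Suppose that $\psi(y)<j\log2$. Then the cone has a section $\sigma$ through a point $x$ above $y$, defined on $B(\pi x,2^{-j})$, with $|\sigma|<1$. Homogeneity gives $\sigma(z)=D\sigma(z)z$. By the Cauchy estimates, $|\sigma(z)|\le2^{j+1}|z|$ on the ball of half the radius. Restrict $\sigma$ to the affine hyperplane through $\pi x$ orthogonal to $\pi x$. We get a section through $y$ over a ball of $\mathbb P^p$ of angular radius $4r_j$, with values in
$$X_j=\{[x]\in X:\ |\pi x|\geq r_j|x|\}.$$

Sections with values in $X_j$ form compact families, since $\mathbb P^N\setminus\Lambda$ is a vector bundle over $\mathbb P^p$. The local construction now applies to these sections, with base $\mathbb P^p$. We add the cell $A=X\cap\Lambda$, with $T_A=0$. It satisfies (5) because $\psi\geq j\log2$ outside $X_j$. $\square$

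**Proof of Theorem 4.2.** We use the representation given by Proposition 4.4. Let $S$ have bounded potentials. The product $T\wedge S$ is admissible by Proposition 3.2. So are $T_A\wedge S$ and $(T-T_A)\wedge S$ near each cell $A$. Theorem 3.1 gives $T_j\wedge S=\sum_A\mathbf 1_A\,T_A\wedge S$, and this sequence increases.

Work in a chart. By Proposition 3.2.*ii*, the measures $\Phi\wedge S_\varepsilon\wedge\omega^{p-q}$ have a locally finite cluster value $\tau$. Multiply (5) by $S_\varepsilon\wedge\omega^{p-q}$ and pass to the limit. On a neighborhood of $A$ we find
$$(T-T_A)\wedge S\wedge\omega^{p-q}\le\tau/j .$$
The measure $\tau$ depends neither on $A$ nor on $j$. Restricting to $A$ and summing over the cells, we get
$$0\le(T\wedge S-T_j\wedge S)\wedge\omega^{p-q}\le\tau/j .\tag{8}$$
This proves *i*.

For *ii*, replace $S_\varepsilon$ by $dd^cu_{1,\varepsilon}\wedge\dots\wedge dd^cu_{q,\varepsilon}$, where the $u_{i,\varepsilon}$ are smooth psh functions decreasing to $u_i$. Lemma 3.3, applied to $\Phi$ and $\sum_iu_{i,\varepsilon}$, provides the measure $\tau$. The Bedford–Taylor convergence theorem applies to the closed current $T-T_A$. The product with $T_A$ decomposes along plaques by its inductive definition and Fubini's theorem. Thus (8) holds again.

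For *iii*, let $A$ be a cell for $T$ and $A'$ a cell for $S$. Near $A\cap A'$ we have, as in [Du2],
$$0\le T\wedge S-T_A\wedge S_{A'}\le(T-T_A)\wedge S+T\wedge(S-S_{A'}).$$
Restrict to $A\cap A'$ and sum. By *i* and the symmetry of the product, both terms on the right have mass $O(1/j)$ on compact sets. By Theorem 3.1, almost all pairs of plaques meet properly, and
$$\sum_{A,A'}\mathbf 1_{A\cap A'}\,T_A\wedge S_{A'}=T_j\,\dot\wedge\,S_j .$$
These currents increase with $j$, which completes the proof. $\square$

**Remark 4.7.** By (7) and Lemma 4.6, the set $\{\delta_\pi<r\}$ has $\omega_\pi^p$-volume $O(r^2d_n)$, locally and on average in $\pi$. Our currents therefore satisfy the classical quadratic estimate. Example 2.4 shows that this estimate retains too little information once $q\geq2$.

**Remark 4.8.** Assertion *ii* extends to non-pluripolar products of arbitrary psh functions $u_i$ with $T$, whenever these have locally finite mass. Apply it to the functions $\max(u_i,-L)$, restrict to $\{\min_iu_i>-L\}$, and exchange the increasing limits in $j$ and $L$.
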